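\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
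\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\wT}{\widetilde T}
\newcommand{\wdd}{\widetilde d}
\newcommand{\dv}{d_{\mathrm v}}
\newcommand{\Tv}{T_{\mathrm v}}

\title{Unipotent symmetries and quantum obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which algebraic groups of symmetries always survive
deformation quantisation. For a connected complex linear algebraic
group $G$, we prove that every smooth affine Poisson $G$-variety has an
equivariant quantisation if and only if the unipotent radical of $G$
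has dimension at most one. For every other group we construct a
Hamiltonian action on a smooth affine symplectic variety whose Lie
algebra action lifts to no star product, whatever quantum corrections
are allowed. Finally, we obtain a flat Hamiltonian connection over a
two-dimensional torus that has no flat quantum lift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symmetry of a classical mechanical system preserves the product and
the Poisson bracket of its observables. Deformation quantisation
deforms the product to a star product, and a single infinitesimal
symmetry can always be deformed along with it. A group of symmetries is
more demanding, because the deformed transformations must still obey
the group law. For which groups can this always be arranged?

\medskip

Corr\^ea and Noja~\cite{CN} study the corresponding question for
transport in a Poisson family. They prescribe the star product and let
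the lifted connection acquire Hamiltonian curvature. On duals of
reductive Lie algebras they find that transport lifts to every product
exactly when the centre has dimension at most one. Their obstruction
depends on the product, and it disappears for the
Poincar\'e--Birkhoff--Witt product. Here we leave the product free and
insist on the commutation relations. An obstruction then belongs to the
classical system itself.

The Moyal product shows where one might come from. If two Hamiltonians
$h_1,h_2$ Poisson commute, then
\[
 [h_1,h_2]_\star/\hbar=\tfrac1{24}\hbar^2\,\Pi_3(h_1,h_2)+O(\hbar^4),
\]
where $\Pi_3$ contracts third derivatives with three copies of the
Poisson tensor. This term alone proves nothing. Replacing $h_i$ by
$h_i+\hbar s_i+\hbar^2t_i$ adds $\{h_1,t_2\}+\{t_1,h_2\}+\{s_1,s_2\}$
to it, and the product may be changed too. One must exclude all these
corrections at once, including the quadratic one.

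Our main result answers the question for connected linear algebraic
groups. Such a group $G$ acts on some quantisation of every smooth
affine Poisson $G$-variety if and only if its unipotent radical has
dimension at most one (Theorem~\ref{thm:threshold}). When the dimension
is at least two, there is a Hamiltonian action on a symplectic variety
for which even the Lie algebra of $G$ acts on no quantisation. For
$G=\Ga^2$ this gives two commuting Hamiltonians, with flows polynomial
in time, that have no commuting quantum counterparts.

Equivariant quantisations are known to exist in the presence of an
invariant connection~\cite{Fed,Dol}, and for reductive groups acting on
affine symplectic varieties~\cite[Section~6.1]{BK}. Leung and
Yu~\cite{LY} allow any algebraic group that commutes with a suitable
grading. The positive half of our theorem combines equivariant
formality with the lift of one vector field in~\cite{Sha}. The main
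contribution is the converse. It has long been known that an action may
need quantum corrections~\cite{ACMP}. Sharygin~\cite{Sha} asked when
corrections suffice for a Lie algebra action and defined obstructions,
whose values he left undetermined; see also~\cite{Gao}, and~\cite{GvS}
for integrable systems. We know of no earlier example of an algebraic
group action on a smooth affine variety that admits no quantisation.

To see why the unipotent radical enters, note that the obstructions lie
in second cohomology, and that rational $G$-modules have no cohomology
above the dimension of the radical. The Moyal term is an equivariant
form of the first Rozansky--Witten class, whose role in quantising
holomorphic symplectic manifolds is known from~\cite{NT,BGNT}; see also
\cite{BKTV}. We start with a family of formal symplectic discs on which
this class is nonzero, built from a K3 surface. A branched cover makes
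the family contractible, and Artin approximation then makes it
algebraic. Its base is a threefold, finite over $(\PP^1)^3$, so it pulls
back to an affine family with an action of $\Ga^3$.

Three directions are needed to control the quadratic correction. A
weight and its negative cannot both be large in two of three
coordinates, and this prevents products of first cohomology classes
from reaching the obstruction. To return to two directions, we let
$\Ga^2$ act through all homomorphisms $\Ga^2\to\Ga^3$ at once. The same
example gives a flat Hamiltonian connection, a strict unfolding in the
language of~\cite{CN}, all of whose quantum lifts are curved
(Corollary~\ref{cor:transport}).

\medskip
\noindent
Section~\ref{sec:obstruction} derives the second-order condition
satisfied by any quantum action. Section~\ref{sec:positive} treats
radicals of dimension at most one. Section~\ref{sec:base} constructs the
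base of our family and a functional on its second cohomology.
Section~\ref{sec:variety} builds the symplectic variety, and
Section~\ref{sec:threshold} evaluates its obstruction.

\section{Quantum actions and their obstruction}\label{sec:obstruction}

This section gives a necessary condition for an action to lift, stated
in terms of classical data only. Subsection~\ref{sec:setting} fixes the
setting and defines the class $\vartheta$.
Subsection~\ref{sec:second-order} relates it to the first quantum
correction. We allow a base ring so that the result also applies to
transport.

\subsection{Algebraic setting and Atiyah classes}\label{sec:setting}
We work over $\CC$. Let $R$ be a smooth affine algebra and $A$ a smooth
$R$-algebra with a relative Poisson bivector $\pi$. Except in
Corollary~\ref{cor:transport}, we will take $R=\CC$. A \emph{star
product} is a unital associative $R[[\hbar]]$-bilinear deformation of
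the product on $A[[\hbar]]$, with bidifferential coefficients, such that
$\mu(a,b)=[a,b]_\star/\hbar$ reduces to $\{a,b\}$.

\begin{definition}[Quantum actions]
Let a finite-dimensional Lie algebra $\fg$ act on $A$ by Poisson
derivations preserving $R$. A \emph{lift} to a star product is an action
$x\mapsto D_x$ by $\CC[[\hbar]]$-linear derivations of
$(A[[\hbar]],\star)$ such that $D_x\equiv x\pmod\hbar$ and $D_x=x$
on~$R$.

If a linear algebraic group $G$ acts on a smooth affine Poisson variety,
an \emph{equivariant quantisation} is a star product with an action of
$G$ by $\CC[[\hbar]]$-algebra automorphisms that is rational modulo each
power of $\hbar$ and reduces to the given action.
\end{definition}

Differentiating an equivariant quantisation gives a lift of the Lie
algebra action.

Put $\Omega=\Omega^1_{A/R}$ and $T=\Der_RA$. Let $E$ be a
$\fg$-equivariant vector bundle and choose a relative connection
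$\nabla$ on it. The cocycle $x\mapsto\cL_x\nabla$ defines the
\emph{Atiyah class} $\At(E)\in H^1(\fg;\Omega\otimes\End E)$. For a line
bundle we write $c_1(E)$. Up to sign, $\At(\Omega)$ is the class of the
extension
\begin{equation}\label{eq:jets}
 0\longrightarrow I^2/I^3\longrightarrow I/I^3\longrightarrow I/I^2
 \longrightarrow0,
\end{equation}
where $I$ is the ideal of the diagonal~\cite{Kap}. Define
$\vartheta(E)\in H^2(\fg;A)$ by the cocycle
\[
 (x,x')\longmapsto\sum_{i,j}\pi^{ij}
   \tr\bigl((\cL_x\nabla)_i(\cL_{x'}\nabla)_j\bigr).
\]
Choosing a connection that preserves a subbundle shows that $\vartheta$
is additive in equivariant exact sequences. It also commutes with
pullback along equivariant Poisson maps.

\begin{lemma}[Contraction with the tangent Atiyah class]\label{lem:contract}
For every $v\in H^1(\fg;T)$ the class
$\iota_v\At(T)\in H^2(\fg;\End T)$ vanishes.
\end{lemma}
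\begin{proof}
Choose $\nabla$ torsion-free, so that $\alpha_x=\cL_x\nabla$ is symmetric
in its two vector arguments. The coboundary of $x\mapsto\nabla v_x$ is
$(x,x')\mapsto\alpha_x(-,v_{x'})-\alpha_{x'}(-,v_x)$. By symmetry this
represents the stated class up to sign.
\end{proof}

We write $H^p_G(Y,\cG)$ for the cohomology of a $G$-equivariant
quasi-coherent sheaf. For affine $Y$ it is the rational cohomology of
the module of sections. If $\mathfrak r$ is the Lie algebra of the
unipotent radical $R_u(G)$, then $H^p(G;M)=H^p(\mathfrak r;M)^G$ for
every rational module $M$~\cite{Hoch}. For connected $G$, restriction to
$\mathfrak r$ therefore gives maps
\begin{equation}\label{eq:restrict}
 H^p(\fg;M)\longrightarrow H^p(G;M),
\end{equation}
which are isomorphisms when $G$ is unipotent. They respect products and
Atiyah classes, and they extend to hypercohomology.

\subsection{The condition at second order}\label{sec:second-order}
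Let $\HH^p(\fg;\Omega^\bullet)$ and $\HH^p(\fg;\Omega^{\ge1})$ be the
hypercohomology of the relative de~Rham complex and of its subcomplex of
forms of positive degree.

\begin{definition}[De Rham classes and closed classes]
A class in $H^2(\fg;A)$ is a \emph{de~Rham class} if it comes from
$\HH^2(\fg;\Omega^\bullet)$. A class in $H^1(\fg;\Omega)$ is
\emph{closed} if it comes from $\HH^2(\fg;\Omega^{\ge1})$. We use the
same terms for group cohomology.
\end{definition}

For $V\in H^1(\fg;\Omega)$, let $\pi(V,V)$ be the class of
$(x,x')\mapsto\pi(V_x,V_{x'})$. The next proposition is an equivariant
form of the calculation in~\cite[Section~5.3]{BGNT}. Its proof uses the
jet description of Fedosov's construction~\cite{Fed,NT}.

\begin{proposition}[The second-order condition]\label{prop:obstruction}
Suppose that $\pi$ is nondegenerate and that the action of $\fg$ lifts
to some star product. Then there is a closed class
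$V\in H^1(\fg;\Omega)$ such that
\begin{equation}\label{eq:condition}
 \pi(V,V)-\tfrac1{24}\vartheta(T)\quad\text{is a de Rham class.}
\end{equation}
\end{proposition}
\begin{proof}
Let $J$ be the completion of $A\otimes_RA$ along $I$, regarded as an
$A$-algebra through the first factor. The star product in the second
factor makes $J[[\hbar]]$ an $A[[\hbar]]$-algebra. The coefficients of
$D_x$ are differential operators~\cite[Section~2.3]{CN}. Hence
$\mathfrak l=T\rtimes\fg$ acts on $J[[\hbar]]$ by continuous
derivations, with $v\in T$ acting as $v\otimes1$ and $x\in\fg$ as
$x\otimes1+1\otimes D_x$. The $A$-valued cochains of $\mathfrak l$ that
are $A$-linear in arguments from $T$ form the complex computing
$\HH^\bullet(\fg;\Omega^\bullet)$.

Choose an $A$-linear splitting $s:\Omega=I/I^2\to I$. We correct $s$ so
that $\mu(sa,sb)=\pi(a,b)$, first modulo $\hbar$ one power of $I$ at a
time, and then one power of $\hbar$ at a time. At each step the Jacobi
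identity makes the leading error a closed two-form on the formal fibre,
and the Poincar\'e lemma supplies the correction. Symmetrised products
now identify $J[[\hbar]]$ with the Weyl algebra
$W=\widehat{\Sym}_A\Omega[[\hbar]]$, in which
\[
 \mu(a,b)=\{a,b\}+\tfrac1{24}\hbar^2\Pi_3(a,b)+O(\hbar^4).
\]

Choose a connection $\nabla_v$ on $\Omega$ preserving $\pi$, and put
$\nabla_x=\cL_x$ for $x\in\fg$. These operators act on $W$, with
curvature $\mu(\rho,-)$ for a cochain $\rho$ with values in
$\Sym^2\Omega$. The action of $l\in\mathfrak l$ differs from $\nabla_l$
by an $A[[\hbar]]$-linear derivation. It therefore equals
$\nabla_l+\mu(\gamma_l,-)$ for a unique $\gamma_l\in W$ with zero
constant term. Since $\mathfrak l$ acts, the cochain
\[
 \Phi(l,m)=\rho(l,m)+(d_\nabla\gamma)(l,m)+\mu(\gamma_l,\gamma_m)
\]
takes values in the centre $A[[\hbar]]$. It is closed by the Bianchi
identity. Its first two terms have no constant part, so
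$\Phi(l,m)=\mu(\gamma_l,\gamma_m)|_0$.

Write $\gamma=\sum\hbar^n\gamma^{(n)}$ and $\Phi=\sum\hbar^n\Phi^{(n)}$.
The action of $v\in T$ gives $\{\gamma_v^{(0)},b\}|_0=-b(v)$ for
$b\in\Omega$. Modulo $\hbar$, an element $x\in\fg$ preserves $I$ and acts
on $I/I^2$ by $\cL_x$. Thus $\gamma_x^{(0)}$ starts with a cubic term
$\kappa_x$. If $V_x$ is the linear part of $\gamma_x^{(1)}$, we obtain
\begin{gather*}
 \Phi^{(1)}(x,x')=0,\qquad \Phi^{(1)}(x,v)=V_x(v),\\
 \Phi^{(2)}(x,x')=\pi(V_x,V_{x'})+\tfrac1{24}\Pi_3(\kappa_x,\kappa_{x'}).
\end{gather*}
The first line shows that $V$ is closed, and the cocycle in the second
line represents a de~Rham class. Finally, $\{\kappa_x,-\}$ is a cocycle
for~\eqref{eq:jets}, so $\At(T)$ has components
$\pm\sum_l\partial_i\partial_j\partial_l\kappa_x\,\pi^{lk}$. Substitution
shows that $\Pi_3(\kappa_x,\kappa_{x'})$ represents $-\vartheta(T)$.
\end{proof}

\section{Radicals of dimension at most one}\label{sec:positive}

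We first quantise equivariantly for a Levi subgroup and then lift the
remaining vector field. Let $X$ be a smooth affine variety,
$\mathfrak d$ the differential graded Lie algebra of normalised
polydifferential operators, and $\mathfrak t=H(\mathfrak d)$ the Lie
algebra of polyvector fields. Kontsevich's formality theorem~\cite{Kon}
holds in this setting: $\mathfrak d$ and $\mathfrak t$ are
$L_\infty$-quasi-isomorphic~\cite{Yek,DTT}. The following algebraic
version of Dolgushev's equivariant theorem~\cite{Dol} comes from
averaging the Euler derivation, as used in~\cite{Man}.

\begin{lemma}[Equivariant formality]\label{lem:formality}
If a reductive group $G_0$ acts on $X$, there is a $G_0$-equivariant
$L_\infty$-morphism $\mathcal U:\mathfrak t\to\mathfrak d$ inducing the
identity on cohomology.
\end{lemma}
\begin{proof}
The module $\mathfrak d$ is rational, so it has an equivariant
contraction onto $\mathfrak t$. Homotopy transfer gives an equivariant
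structure $m=m_2+m_3+\cdots$ on $\mathfrak t$ and an equivariant
quasi-isomorphism $(\mathfrak t,m)\to\mathfrak d$.

Let $e$ be multiplication by the degree, regarded as a coderivation. It
commutes with $m_2$. By formality some coderivation
$\widetilde e=e+e_2+e_3+\cdots$ commutes with $m$, where $e_n$ has arity
$n$ and degree $1-n$. Averaging over a maximal compact subgroup makes
$\widetilde e$ equivariant; on given arguments the average takes place
in a finite-dimensional space. Since $[e,e_n]=(1-n)e_n$, successive
conjugations by exponentials of multiples of the lowest $e_n$ turn
$\widetilde e$ into $e$. They are equivariant, and the resulting
structure commutes with $e$. As $[e,m_n]=(2-n)m_n$, it equals $m_2$.
\end{proof}

\begin{proposition}[Existence of equivariant quantisations]\label{prop:positive}
If $\dim R_u(G)\le1$, every smooth affine Poisson $G$-variety has an
equivariant quantisation.
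\end{proposition}
\begin{proof}
Write $G=R_u(G)\rtimes G_0$ with $G_0$ reductive. The Maurer--Cartan
element $\sum_{n\ge1}\hbar^n\mathcal U_n(\pi,\ldots,\pi)/n!$ defines a
$G_0$-invariant star product. If $R_u(G)=\Ga$ has generator $\xi$, then
\[
 D=\sum_{n\ge0}\frac{\hbar^n}{n!}\,\mathcal U_{n+1}(\xi,\pi,\ldots,\pi)
\]
is a derivation of this product lifting $\xi$
\cite[Proposition~3.1]{Sha}. It transforms under $G_0$ by the same
character as $\xi$. Since $\xi$ is locally nilpotent, $D$ is locally
nilpotent modulo each power of $\hbar$. Thus $\exp(tD)$ and $G_0$ define
the required action.
\end{proof}

\section{The base of the family}\label{sec:base}

From now on $G$ is connected and $\dim R_u(G)\ge2$. The radical contains
a two-dimensional subgroup $\Gamma\simeq\Ga^2$, with Lie algebra $\fa$.
The quotient $G/\Gamma$ is affine, being the product of a Levi subgroup
and an affine space.

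We construct an affine $G$-variety $P$ and a functional $\ell$ on
$H^2_G(P,\cO)$ that vanishes on the possible quantum corrections.
Subsection~\ref{sec:weights} proves a vanishing statement on
$\mathrm{SL}_2^3$. Subsection~\ref{sec:products} uses it to control
products on a finite cover, and Subsection~\ref{sec:cover} adds the
branched cover. Table~\ref{tab:spaces} lists the spaces involved.

\begin{table}[!htbp]
\caption{The spaces of the construction}\label{tab:spaces}
\centering
\begin{tabular}{@{}ll@{}}
\toprule
Notation & Meaning\\
\midrule
$K$, $U$, $Z$ & $\mathrm{SL}_2^3$, its upper unipotent subgroup, and $\Hom(\fa,\fu)$\\
$S$, $N_0$ & The Fermat quartic surface, and $S\times\PP^1$\\
$N'$, $N$ & A threefold in $N_0\times(\PP^1)^3$, and its cover $y^4=f$\\
$B'$, $B$ & Their pullbacks along $K\to(\PP^1)^3$\\
$Y_0$, $Y'$, $Y$ & The $\Gamma$-varieties $N_0\times K\times Z$, $B'\times Z$ and $B\times Z$\\
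$P$ & The $G$-variety $G\times_\Gamma Y$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Weights and degrees}\label{sec:weights}
Let $K=\mathrm{SL}_2^3$ act on $\cO(K)$ by right translation. Its diagonal
torus gives \emph{weights} $\chi\in\mathbb Z^3$. The sections of
$\cO(\chi)$ on the flag variety $(\PP^1)^3$ are the $U$-invariant
functions of weight $\chi$. The standard generators
$\partial_1,\partial_2,\partial_3$ of $\fu$ each raise one coordinate of
the weight by two.

Let $z_i,z_i'$ be the coordinates on $Z=\Hom(\fa,\fu)$. The group
$\Gamma$ acts on $K\times Z$ through the commuting fields
\begin{equation}\label{eq:fields}
 z_1\partial_1+z_2\partial_2+z_3\partial_3,\qquad
 z_1'\partial_1+z_2'\partial_2+z_3'\partial_3.
\end{equation}
Give $z_i,z_i'$ the weight opposite to that of $\partial_i$. We also use
a \emph{degree}: it is zero on $\cO(K)$ and one on $z_i$, $z_i'$ and
$\fa$. Thus $\fa^*$ and the linear functions on $\Gamma$ have degree
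$-1$. The cochain differential of $\fa$ preserves both gradings.

The $\Gamma$-module $\fg$ need not be graded, so we replace it. The
module $\cO(\Gamma)$ is injective. Hence the inclusion
$\fa\to\fa\otimes\cO(\Gamma)$ extends to $\fg$, and every extension of
$\fg/\fa$ by $\CC$ is pulled back along a map
$\fg/\fa\to\cO(\Gamma)/\CC$. Take the sum of these maps over a basis of
extensions, and a finite-dimensional graded submodule containing the
image. This gives $\fg\to\widetilde\fg$, injective on $\fa$, such that
\begin{equation}\label{eq:graded}
 H^1\bigl(\fa;(\widetilde\fg/\fa)^*\bigr)\longrightarrow
 H^1\bigl(\fa;(\fg/\fa)^*\bigr)\quad\text{is surjective.}
\end{equation}

For a smooth $\Gamma$-variety $M$, the tangent bundle of
$G\times_\Gamma M$ restricts on $M$ to
$(\fg\otimes\cO\oplus T_M)/\fa\otimes\cO$. It maps to
\[
 \wT_M=(\widetilde\fg\otimes\cO\oplus T_M)/\fa\otimes\cO.
\]
Choose a graded linear projection $p:\widetilde\fg\to\fa$. If $M$ is
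affine and $s:\fa\to\cO(M)$ is a cocycle, put
\[
 (\wdd s)_x=\bigl(\cL_x(s\circ p),\,ds_x\bigr)\in\wT_M^*
   \subset\widetilde\fg^*\otimes\cO\oplus\Omega_M.
\]
This is the Lie derivative of the section $(s\circ p,dt)$ on the
equivariant $\Ga$-torsor $M\times\Ga$ defined by $s$. Its class
therefore pulls back to the Atiyah extension of the induced torsor,
which is $ds\in H^1_G(G\times_\Gamma M,\Omega^1)$. The operation $\wdd$
is natural in $M$ and preserves gradings. For an invariant function $y$
we have $\wdd(ys)=y\,\wdd s+s\,dy$.

In what follows, $\cW$ denotes one of the bundles $\cO$,
$\wT_{K\times Z}$, $\wT_{K\times Z}^*$ on $K\times Z$. Fix $n$ so that
one-cochains with values in these bundles have degree at least $-n$.

\begin{lemma}[Vanishing in low weights]\label{lem:low}
There is an integer $c>0$ such that $H^0_\Gamma(K\times Z,\cW)$ and
$H^1_\Gamma(K\times Z,\cW)$ vanish in degrees at most $n$ and in all
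weights with at least two coordinates $\le-c$.
\end{lemma}
\begin{proof}
Right-invariant fields trivialise $T_K$ equivariantly. Thus each $\cW$
has a finite filtration whose quotients are copies of $\cO$ with shifted
gradings. It suffices to treat $\cW=\cO$ for arbitrary $n$.

As a $\fu$-module, $\cO(K)$ is a direct sum of modules
$M=\CC[\partial_1,\partial_2,\partial_3]/(\partial_i^{m_i+1})_i$,
generated in weight $-(m_1,m_2,m_3)$. The surjection
$M'=\CC[\partial_1,\partial_2,\partial_3]/(\partial_3^{m_3+1})\to M$ is
bijective in weights whose first two coordinates are nonpositive. A
$q$-cochain of degree at most $n$, with $q\le2$, has polynomial degree at
most $n+2$ on $Z$. If $\chi_1,\chi_2\le-2n-4$, we may therefore replace
$M$ by $M'$ in weight $\chi$.

Now $M'$ is filtered by copies of $\CC[\partial_1,\partial_2]$ killed by
$\partial_3$. On $\CC[\partial_1,\partial_2,z,z']$ the
fields~\eqref{eq:fields} are multiplication by two coprime polynomials.
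Their Koszul complex has $H^0=H^1=0$. The other pairs of coordinates are
treated in the same way.
\end{proof}

We call these weights \emph{low}. Decreasing the coordinates of a low
weight leaves it low. Since there are three coordinates,
\begin{equation}\label{eq:pigeon}
 \chi+\chi'\le-(2c,2c,2c)\quad\Longrightarrow\quad
 \chi\text{ or }\chi'\text{ is low.}
\end{equation}

\subsection{Products of first cohomology classes}\label{sec:products}
Let $S$ be the Fermat quartic, a K3 surface of Picard number $20$, and
put $N_0=S\times\PP^1$. Choose ample line bundles $L_1,\ldots,L_{21}$
whose Chern classes span $H^{1,1}(N_0)$. Let $\cF$ denote one of
$\cO$, $T_S$, $T_{\PP^1}$, $L_i$ or their duals on $N_0$. Take a high
power $\cA$ of a very ample bundle, so that
\begin{equation}\label{eq:serre}
 H^q(N_0,\cF\otimes\cA^{-j})=0\qquad(q<3,\ j\ge1).
\end{equation}
Put $\lambda=(2c,2c,2c)$, and let $N'\subset N_0\times(\PP^1)^3$ be the
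intersection of three general members of $|\cA\boxtimes\cO(\lambda)|$.
It is a smooth connected threefold. For a sufficiently high power $\cA$,
the triples of its sections with infinitely many common zeros have
codimension greater than three. Hence $N'$ is finite over $(\PP^1)^3$.

Its pullback $B'\subset N_0\times K$ is finite over $K$, and so affine.
The group $\Gamma$ acts by~\eqref{eq:fields} on
\[
 Y'=B'\times Z\subset Y_0=N_0\times K\times Z.
\]
We call a cohomology class on $Y'$ \emph{ambient} if it is restricted
from $Y_0$.

\begin{lemma}[Ambient classes]\label{lem:ambient}
Put $\cG=\cF\boxtimes\cW$. The following hold in degrees at most $n$.
\begin{enumerate}
\item If $\chi$ is low, then $H^1_\Gamma(Y',\cG)_\chi=0$ and
$H^0_\Gamma(Y',\cA)_\chi=0$.
\item If $\chi-2\lambda$ is low, every class in
$H^1_\Gamma(Y',\cG)_\chi$ is ambient.
\end{enumerate}
\end{lemma}
\begin{proof}
The Koszul resolution of $Y'$ filters $H^1_\Gamma(Y',\cG)_\chi$ by
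subquotients of sums of the groups
$H^{1+j}_\Gamma(Y_0,\cG\otimes\cA^{-j})_{\chi-j\lambda}$, for
$0\le j\le3$. The term $j=0$ gives the ambient classes, and it vanishes
for low $\chi$ by the K\"unneth formula and Lemma~\ref{lem:low}. For
$j\ge1$, equation~\eqref{eq:serre} reduces the term to
\[
 H^3(N_0,\cF\otimes\cA^{-j})\otimes
 H^{j-2}_\Gamma(K\times Z,\cW)_{\chi-j\lambda}.
\]
This vanishes when $\chi-2\lambda$ is low. For $H^0_\Gamma(Y',\cA)$ the
terms are $H^j_\Gamma(Y_0,\cA^{1-j})_{\chi-j\lambda}$. They also involve
only $H^0_\Gamma$ and $H^1_\Gamma$ of $K\times Z$, and so vanish for low
$\chi$.
\end{proof}

We next locate the class that will carry the obstruction. Since $B'$ is
an affine torsor over $N'$ under the Borel subgroup, $H^2(N',\cO)$ is the
weight-zero part of $H^2(\fu;\cO(B'))$. For any $\fu$-module $M$, the
pullback
\begin{equation}\label{eq:injective}
 H^2(\fu;M)\longrightarrow H^2(\fa;M\otimes\cO(Z)),\qquad
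 b\longmapsto b(z,z'),
\end{equation}
is injective. Indeed, suppose $b(z,z')=z\cdot q'-z'\cdot q$. Taking the
bilinear part, we may assume that $q$ is linear in $z$ and $q'$ is linear
in $z'$. Antisymmetrising then gives $b=\delta(q+q')/2$.

By the Lefschetz theorem, a generator of $H^2(S,\cO)$ thus gives a
nonzero class $\overline\sigma\in H^2_\Gamma(Y',\cO)$ of weight and
degree zero. The normalised trace $\cO(B')\to\cO(K)$ kills it, because
$H^2((\PP^1)^3,\cO)=0$. The same trace fixes classes pulled back from
$K\times Z$, so $\overline\sigma$ is not one of these. We may therefore
choose a functional
\[
 \ell':H^2_\Gamma(Y',\cO)\longrightarrow\CC,\qquad
 \ell'(\overline\sigma)=1,
\]
that vanishes on classes from $K\times Z$ and on all components of
nonzero weight or degree.

\begin{lemma}[Products under the functional]\label{lem:products}
Let $f\in\cO(K)^U$ be homogeneous of nonzero weight, and let
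$\alpha\in H^1_\Gamma(Y',\cF\boxtimes\cW)$ and
$\beta\in H^1_\Gamma(Y',\cF^*\boxtimes\cW^*)$.
\begin{enumerate}
\item We have $\ell'(f\langle\alpha,\beta\rangle)=0$.
\item If $H^1(N_0,\cF)$ or $H^1(N_0,\cF^*)$ vanishes, then
$\ell'\langle\alpha,\beta\rangle=0$.
\item If $\cW=\cO$, then
$\ell'\langle\alpha,\beta\rangle=\ell'\langle\alpha,\beta^\flat\rangle$
for some $\beta^\flat\in H^1(N_0,\cF^*)$.
\item If $\tau\in H^1_\Gamma(Y',\wT_{Y'})$ and
$s\in H^1_\Gamma(Y',\cO)$, then
$\ell'\langle\tau,\wdd s\rangle=\ell'(f\langle\tau,\wdd s\rangle)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weight of $f$ is nonnegative. Hence two homogeneous components can
contribute only if their degrees sum to zero and their weights satisfy
$\chi+\chi'\le0$. Both degrees are then at most $n$. If the component of
weight $\chi$ is not ambient, then $\chi-2\lambda$ is not low. By
\eqref{eq:pigeon} the weight $\chi'$ is low, and the other component
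vanishes. For the first three assertions we may thus assume that both
classes are ambient.

Since $H^1(N_0,\cO)=0$, their product lies in
\[
 H^2_\Gamma(Y_0,\cO)=\overline\sigma\otimes\cO(K\times Z)^\Gamma
   \ \oplus\ H^2_\Gamma(K\times Z,\cO).
\]
The functional kills the second summand, which is stable under $f$. The
first component of the product depends only on the K\"unneth components
of $\alpha$ and $\beta$ involving $H^1(N_0,-)$. This proves~(2).
Invariant functions on $K\times Z$ have nonnegative degree. Those of
degree zero lie in $\cO(K)^U$, where all weights are nonnegative and only
constants have weight zero. This proves~(1). It also proves~(3), with
$\beta^\flat$ the coefficient of the constant function in an ambient
lift of the component of $\beta$ of weight and degree zero.

For~(4), let $s$ and $\tau$ have weights $\chi$ and $\chi'$. If $s$ is
ambient, it comes from $K\times Z$. The pairing then factors through
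$\wT_{K\times Z}$, and (1) and~(2) apply with $\cF=\cO$. Otherwise
$\chi-2\lambda$ is not low, so $\chi'+\lambda$ and $\chi'$ are low
by~\eqref{eq:pigeon}. Consider the normal sequence
\[
 0\longrightarrow\wT_{Y'}\longrightarrow
 (T_{N_0}\oplus\wT_{K\times Z})|_{Y'}\longrightarrow
 \cA^{\oplus3}\longrightarrow0,
\]
whose last map raises weights by $\lambda$. Lemma~\ref{lem:ambient}(1)
now gives $\tau=0$.
\end{proof}

\subsection{The branched cover}\label{sec:cover}
Put $\Lambda=\cO(k,k,k)$, where $k\ge1$ will be taken large in
Section~\ref{sec:variety}. Choose a general section $f$ of $\Lambda^8$ on
$(\PP^1)^3$. Let $N\to N'$ be the smooth cyclic cover
\[
 y^4=f,\qquad y\in H^0(N,\Lambda^2).
\]
Let $B$ be its pullback to $K$, and put $Y=B\times Z$ and
$P=G\times_\Gamma Y$. The torsor $G\to G/\Gamma$ is trivial, so
$P\simeq G/\Gamma\times B\times Z$ is smooth and affine. There is a
$G$-invariant map $P\to N$, and every $\cO(\chi)$ becomes equivariantly
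trivial on $P$.

We identify $H^p_G(P,\cG)$ with $H^p_\Gamma(Y,\cG|_Y)$. Since
$\cO(Y)=\bigoplus_{i=0}^3\cO(Y')y^i$, we can define
\[
 \ell:H^2_G(P,\cO)\longrightarrow\CC,\qquad
 \ell(b_0+b_1y+b_2y^2+b_3y^3)=\ell'(b_2).
\]
In particular $\ell(y^2\overline\sigma)=1$.

\begin{proposition}[Corrections along the base]\label{prop:base}
The functional $\ell$ vanishes on de~Rham classes. If
$a\in H^1_G(P,\Omega_P)$ is closed and $\tau\in H^1_G(P,T_P)$ satisfies
$\langle\tau,c_1(L_i)\rangle=0$ for all $i$, then
$\ell\langle\tau,a\rangle=0$.
\end{proposition}
\begin{proof}
For $q\le2$ the Lefschetz theorem embeds $H^q(N,\CC)$ in the cohomology
of the ample divisor $y=0$. The deck group fixes this divisor, so
\[
 H^q(N,\CC)=H^q(N',\CC)=H^q(N_0\times(\PP^1)^3,\CC).
\]
The variety $B$ is homotopy equivalent to a torus bundle over $N$ with
three independent Chern classes. Hence $H^1(B,\CC)=0$, and
$H^2(N,\CC)\to H^2(B,\CC)$ is surjective. The cone of
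$\Omega^\bullet(G/\Gamma)\to\Omega^\bullet(P)$ thus has its first
cohomology in degree two, where it is $H^2(B,\CC)$. It follows that every
class in $\HH^2_G(P,\Omega^\bullet)$ is a sum $\zeta+\zeta'$, with $\zeta$
pulled back from $N$ and $\zeta'$ from $G/\Gamma$.

The image of $\zeta$ in $H^2_G(P,\cO)$ comes from $H^2(N,\cO)$, and that
of $\zeta'$ comes from $H^2(\fa;\CC)$. Both have weight zero. As $y$ has
nonzero weight, $\ell$ kills them. This is the first assertion.

The group $H^2(N,\cO)$ embeds in $H^2_G(P,\cO)$ in degree zero,
by~\eqref{eq:injective}. The group $H^2(\fa;\CC)$ embeds in degree $-2$,
as one sees by restricting to the origin of $Z$. If $\zeta+\zeta'$ comes
from $\Omega^{\ge1}$, then so do $\zeta$ on $N$ and $\zeta'$ on
$G/\Gamma$. The kernel of
$\HH^2_G(P,\Omega^{\ge1})\to\HH^2_G(P,\Omega^\bullet)$ is the image of
$H^1_G(P,\cO)$. Finally, $H^{1,1}(N)$ is spanned by the classes of the
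$L_i$ and the $\cO(\chi)$, and the latter vanish on $P$. Therefore
\[
 a=\sum_ir_ic_1(L_i)+a'+ds,
\]
with $r_i\in\CC$, $a'\in H^1(\fa;(\fg/\fa)^*)$ and $s\in H^1_G(P,\cO)$.

The first term pairs to zero with $\tau$ by hypothesis. For the others,
use the embedding $Y\subset Y'\times\mathbb A^1$ to write the image of
$\tau$ as $\sum_{i=0}^3(\tau_i+g_i\partial_y)y^i$, with
$\tau_i\in H^1_\Gamma(Y',\wT_{Y'})$ and $g_i\in H^1_\Gamma(Y',\cO)$. By
\eqref{eq:graded} the class $a'$ comes from $\wT^*_{K\times Z}$, so
Lemma~\ref{lem:products}(2) gives $\ell\langle\tau,a'\rangle=0$. For
$s=\sum_{j=0}^3s_jy^j$ we have
\[
 \langle\tau,ds\rangle=\sum_{i,j}
 \bigl(\langle\tau_i,\wdd s_j\rangle y^{i+j}+j\,g_is_j\,y^{i+j-1}\bigr).
\]
After substituting $y^4=f$, every term in the coefficient of $y^2$ is
killed by $\ell'$, by Lemma~\ref{lem:products}(1), (2) and~(4).
\end{proof}

\section{The symplectic variety}\label{sec:variety}

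We now build a family over $N$ whose class $\vartheta$ is a multiple of
$y^2\overline\sigma$. Subsection~\ref{sec:formal} glues formal
symplectic discs, and Subsection~\ref{sec:algebraic} replaces them by
affine varieties. Subsection~\ref{sec:coupling} adds momenta along the
base to obtain a symplectic total space.

\subsection{A family of formal discs}\label{sec:formal}
Fix a symplectic form $\sigma$ on $S$. A K3 surface has no nonzero
symmetric tensors of positive degree~\cite{Kob}, so Serre duality gives
\begin{equation}\label{eq:kobayashi}
 H^2(S,\Sym^a\Omega_S)=0\qquad(a\ge1).
\end{equation}
Riemann--Roch gives $\chi(\Sym^3\Omega_S)=-232$. Thus
$H^1(S,\Sym^3\Omega_S)$ is nonzero, and $\Pi_3$ induces on it a
nondegenerate symmetric pairing with values in $H^2(S,\cO)$. Choose a
class $\kappa_S$ with $\Pi_3(\kappa_S,\kappa_S)\ne0$, and a basis
$\varepsilon_1,\ldots,\varepsilon_{20}$ of $H^1(S,\Omega_S)$.

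The linear functions on our discs form the bundle
\[
 \cN=\Bigl(\Omega_S\oplus\bigoplus_{i=1}^{21}(L_i\oplus L_i^{-1})\Bigr)
 \otimes\Lambda^2\ \oplus\
 \bigoplus_{j=1}^{20}\bigl(\Lambda^3w_j\oplus\Lambda w_j^*\bigr)
\]
on $N$. It has a symplectic pairing with values in $\Lambda^4$, given by
$\sigma$ on $\Omega_S$ and by pairing $L_i$ with $L_i^{-1}$ and $w_j$
with $w_j^*$. Sections of $\widehat{\Sym}\,\cN\otimes\Lambda^{-4}$ act on
$\widehat{\Sym}\,\cN$ as Hamiltonians. The summand $\Omega_S$ will carry
the obstruction, and the other summands will restrict the first quantum
correction.

Take $k$ so large that $\cN$ is ample and
\begin{equation}\label{eq:griffiths}
 H^2(N',\Sym^a\Omega_S\otimes\Lambda^{2e})=0\qquad(e\ge1,\ a\le6e).
\end{equation}
To achieve this, choose an ample $M$ on $N'$ with $\Omega_S\otimes M$
globally generated. Griffiths' vanishing theorem
\cite[Section~7.3]{Laz} gives~\eqref{eq:griffiths} whenever
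$\Lambda^{2e}\otimes M^{-a-2}\otimes\det T_{N'}$ is ample. For large $k$
this holds for all the stated $a$ and $e$.

\begin{lemma}[Formal gluing]\label{lem:formal}
Copies of $\widehat{\Sym}\,\cN$ over an affine cover $(N_i)$ of $N$ can
be glued to a sheaf of algebras $\widehat\cO$ by flows of Hamiltonians of
order at least three, whose cubic parts represent
\begin{equation}\label{eq:kappa}
 \kappa=y\,\kappa_S+y^2\sum_j\varepsilon_jw_j^2
 \in H^1(N,\Sym^3\cN\otimes\Lambda^{-4}).
\end{equation}
\end{lemma}
\begin{proof}
On $S$, consider $\Sym\Omega_S[w_1^2,\ldots,w_{20}^2]$ with its fibrewise
Poisson bracket, the $w_j^2$ being central. Let $\fh$ be spanned by the
terms of degree $a$ in $\Omega_S$ and degree $b$ in the $w_j^2$, with
$a+2b\ge3$. It is a sheaf of Lie algebras graded by $d=a+3b-2$. Its first
three pieces consist of the following types $(a,b)$:
\[
 \fh_1:\ (3,0),\qquad \fh_2:\ (4,0),\,(1,1),\qquad
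 \fh_3:\ (5,0),\,(2,1).
\]
The class $\kappa_S+\sum\varepsilon_jw_j^2$ defines a torsor under the
abelian quotient of types $(3,0)$ and $(1,1)$. By~\eqref{eq:kobayashi}
it lifts through two central extensions to a torsor under
$\exp(\fh/\fh_{\ge4})$.

On $N$ we have
$\fh_d\otimes\Lambda^{2d}\subset\Sym\cN\otimes\Lambda^{-4}$, and
multiplication by $y^d$ on $\fh_d$ is a map of Lie algebras. It gives a
torsor under $\exp(\prod_d\fh_d\otimes\Lambda^{2d})$ modulo the terms
$d\ge4$. The obstructions to lifting further lie in
\[
 H^2(N,\fh_d\otimes\Lambda^{2d})
 =\bigoplus_{i=0}^3H^2(N',\fh_d\otimes\Lambda^{2(d-i)}),\qquad d\ge4.
\]
Here $e=d-i\ge1$ and $a\le d+2\le e+5\le6e$. These groups vanish
by~\eqref{eq:griffiths}.
\end{proof}

\subsection{Algebraisation}\label{sec:algebraic}
We write $I$ for the ideal of the zero section, in both the formal and
the algebraic family. The symbols $\Omega_{\mathrm v}$, $\Tv$ and $\dv$
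refer to the fibre directions.

\begin{lemma}[An affine symplectic family]\label{lem:algebraic}
There is a smooth affine morphism $\cD\to N$, with $\cD$ connected, and a
section along which $\cO_\cD/I^3\simeq\widehat\cO/I^3$. Moreover, there
are sections $\eta_i$ of $I\Omega_{\mathrm v}\otimes\Lambda^{-4}$ over
$N_i$ and a cocycle $\varphi_{ij}$ with values in
$I^2\otimes\Lambda^{-4}$ such that
\[
 \eta_j-\eta_i=\dv\varphi_{ij}.
\]
The form $\dv\eta_i$ is nondegenerate and agrees with the given
symplectic form along the section.
\end{lemma}
\begin{proof}
Put $r=\operatorname{rank}\cN$. By ampleness, choose $m\ge3$ so that, for
$j\ge m-1$, the bundle $\Sym^j\cN$ is globally generated and its tensor
products with $\cO$, $\Lambda^{-4}$ and $\cN\otimes\Lambda^{-4}$ have no
higher cohomology. Generators of $\Sym^m\cN$ then lift to global sections
$t_1,\ldots,t_q$ generating $I^m\subset\widehat\cO$. They make
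$\widehat\cO$ a coherent algebra on $N\times\operatorname{Spf}\CC[[t]]$.

By Grothendieck's existence theorem, this algebra comes from a finite
scheme over $N\times\Spec\CC[[t]]$. Its closed points lie over $t=0$, and
its completed local rings there are regular of dimension $3+r$. It is
therefore covered by finitely many open sets, each defined by $s+q-r$
equations in an open subset of some
$\mathbb A^s\times N\times\Spec\CC[[t]]$. The finite scheme, the cover and
these presentations are defined over a finitely generated
$\CC[t]$-subalgebra $R_0\subset\CC[[t]]$.

Artin approximation~\cite[Theorem~1.10]{Artin} gives an affine \'etale
neighbourhood $(Q,o)$ of $0\in\mathbb A^q$ and a $\CC[t]$-algebra map
$R_0\to\cO(Q)$ that agrees with the inclusion modulo $(t)^m$. We may
assume that $o$ is the only point over $0$. Base change gives a finite
scheme $\cD$ over $N\times Q$, with the same reduction modulo $(t)^m$.
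Its reduced fibre over $o$ is a section $N$, and
$\cO_\cD/I^m\simeq\widehat\cO/I^m$. The presentations show that every
component has dimension at least $3+r$. The tangent spaces along the
section have exactly that dimension, so $\cD\to N$ is smooth there. Since
$\cD\to Q$ is proper, shrinking $Q$ makes $\cD$ connected and smooth
over~$N$.

It remains to construct the forms. Consider the two-term complexes
\[
 \cK_j=\bigl[I^j\xrightarrow{\ \dv\ }I^{j-1}\Omega_{\mathrm v}\bigr]
 \otimes\Lambda^{-4}.
\]
On the formal family, each chart has a standard linear primitive of the
symplectic form. The differences of these primitives have unique
primitives in $I^2\otimes\Lambda^{-4}$. This gives a class in
$\HH^1(\cK_2/\cK_m)$, a group that depends only on $\cO/I^m$. The
obstructions to lifting it to $\HH^1(\cD,\cK_2)$ lie in
\[
 H^2(\cD,I^m\otimes\Lambda^{-4})\quad\text{and}\quad
 H^1(\cD,I^{m-1}\Omega_{\mathrm v}\otimes\Lambda^{-4}).
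\]
These are finite $\cO(Q)$-modules. Their completions at $o$ vanish by the
theorem on formal functions and the choice of $m$, so they vanish after
shrinking $Q$. A \v Cech representative of a lift gives $\eta_i$ and
$\varphi_{ij}$. The form $\dv\eta_i$ is the given one along the section,
and a last shrinking makes it nondegenerate everywhere.
\end{proof}

By the description~\eqref{eq:jets}, the relative Atiyah class of $\Tv$
restricts on the section to the tensor of third derivatives of $\kappa$,
up to sign.

\subsection{Adding the momenta}\label{sec:coupling}
Put $\cD_P=\cD\times_NP$. This is a smooth affine $G$-variety with a
Poisson bracket along its fibres over $P$. Since $\Lambda$ is
equivariantly trivial on $P$, the $\eta_i$ and $\varphi_{ij}$ become
invariant forms and functions on invariant open sets. The following is a
form of minimal coupling~\cite{Wei}. Over $N_i$ set
\[
 X_i=\{\xi\in T^*\cD_P:\ \xi|_{\Tv}=\eta_i\},
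\]
and glue $X_i$ to $X_j$ by translation by $d\varphi_{ij}$. Call the
result $X$.

\begin{proposition}[The Hamiltonian variety]\label{prop:X}
The variety $X$ is smooth, affine and symplectic, and the action of $G$
is Hamiltonian. The projection $X\to\cD_P$ is Poisson, and $T_X$ has an
equivariant filtration whose quotients are the pullbacks of $\Omega_P$,
$\Tv$ and $T_P$. There is an equivariant section $P\to X$ along which the
filtration splits as an orthogonal sum
\begin{equation}\label{eq:split}
 T_X|_P=(\Omega_P\oplus T_P)\oplus E,\qquad E=\cN^*,
\end{equation}
with $\Omega_P$ and $T_P$ isotropic and dual to each other.
\end{proposition}
\begin{proof}
The map $X\to\cD_P$ is a torsor under the pullback of $\Omega_P$. This
gives smoothness, affineness and the filtration. Translation by an exact
form preserves the canonical two-form of $T^*\cD_P$, so its restrictions
glue to an invariant closed form $\omega$. In \'etale coordinates $b$ on
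$P$ and $u$ along the fibres,
\[
 \omega=\sum dp_\alpha\wedge db_\alpha+\sum d\eta_\beta(b,u)\wedge du_\beta.
\]
This is nondegenerate because $\dv\eta$ is, and it induces the fibrewise
bracket on functions of $b$ and $u$. The cotangent moment maps
$\xi\mapsto\langle\xi,x\rangle$ glue because $\varphi_{ij}$ is invariant.

Along the section of $\cD_P\to P$, both $\eta_i$ and $d\varphi_{ij}$
vanish. Hence $\xi=0$ defines an isotropic section $P\to X$. Its tangent
bundle is dual to $\Omega_P$, and the orthogonal complement of their sum
maps isomorphically to $\Tv|_P=E$.
\end{proof}

\section{The sharp threshold}\label{sec:threshold}

We apply Proposition~\ref{prop:obstruction} to $X$ and test the result
with $\ell$. This completes the classification. We then translate the
example into a statement about transport.

\subsection{Evaluation of the obstruction}

\begin{proposition}[No first correction cancels the obstruction]\label{prop:main}
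On $X$ there is no closed class $V\in H^1(\fg;\Omega_X)$
satisfying~\eqref{eq:condition}.
\end{proposition}
\begin{proof}
We pass to group cohomology by~\eqref{eq:restrict} and restrict all
classes to the section $P$. By Proposition~\ref{prop:base}, $\ell$ kills
the restriction of every de~Rham class. It suffices to prove that
$\ell(\vartheta(T_X))\ne0$ and that $\ell(\pi(V,V))=0$ for every closed
$V$.

The map $X\to P$ is Poisson for the zero bracket on $P$. Bundles pulled
back from $P$ therefore have $\vartheta=0$, and additivity gives
$\vartheta(T_X)=\vartheta(\Tv)$. This class is pulled back from $\cD_P$,
where it depends only on the relative Atiyah class. Its restriction to
$P$ is thus a nonzero multiple of $\Pi_3(\kappa,\kappa)$. No $w_j^*$
occurs in~\eqref{eq:kappa}, so
\[
 \Pi_3(\kappa,\kappa)=y^2\,\Pi_3(\kappa_S,\kappa_S).
\]
This is a nonzero multiple of $y^2\overline\sigma$, and
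$\ell(\vartheta(T_X))\ne0$.

Now let $V$ be closed, and let $V^\sharp\in H^1(\fg;T_X)$ correspond to
it under $\omega$. Write $\tau$ and $v$ for the components of
$V^\sharp|_P$ in $T_P$ and $E$. Up to sign, the component in $\Omega_P$
is the pullback $a$ of $V$ to $P$, which is closed. By~\eqref{eq:split},
the class $\pi(V,V)|_P$ is a linear combination of $\langle\tau,a\rangle$
and $\omega(v,v)$.

Lemma~\ref{lem:contract} gives $\iota_{V^\sharp}\At(T_X)=0$. Compute the
Atiyah class with a connection preserving the filtration, restrict to
$P$, and take the $E$-block in~\eqref{eq:split}. This block is
$\iota_{V^\sharp}\At(\Tv)$. The bundle $\Tv$ comes from $\cD_P$, where its
Atiyah class restricts to $\At(E)$ along the section and to $\pm\kappa$
along the fibres. Hence
\begin{equation}\label{eq:constraint}
 \iota_\tau\At(E)\pm\iota_v\kappa=0\qquad\text{in }H^2_G(P,\End E).
\end{equation}

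The class $\kappa$ does not involve the summands $L_i^{\pm1}$. Their
diagonal entries in~\eqref{eq:constraint} give
$\langle\tau,c_1(L_i)\rangle=0$. Proposition~\ref{prop:base} now yields
$\ell\langle\tau,a\rangle=0$.

It remains to treat $\omega(v,v)$. On $P$ the bundle $E$ is the
orthogonal sum of $T_S$, the planes $L_i\oplus L_i^{-1}$, and trivial
planes. We have $H^1(N_0,\cO)=0$, and $H^1(N_0,L_i^{-1})=0$ by Kodaira
vanishing. Expanding in powers of $y$, Lemma~\ref{lem:products}(1)
and~(2) show that the planes contribute nothing to $\ell(\omega(v,v))$.
Write the $T_S$-component of $v$ as $\sum_{i=0}^3v_iy^i$. Its
contribution is
\begin{equation}\label{eq:last}
 \ell'\bigl(2\sigma(v_0,v_2)+\sigma(v_1,v_1)+f\sigma(v_3,v_3)\bigr).
\end{equation}

The class $\At(E)$ is block diagonal. The off-diagonal entry
of~\eqref{eq:constraint} produced by $w_j^2$ therefore reads
\[
 y^2\sum_{i=0}^3\langle v_i,\varepsilon_j\rangle y^i=0.
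\]
Its coefficients of $y^2$ and $y^3$ give
$\langle v_0,\varepsilon_j\rangle=\langle v_1,\varepsilon_j\rangle=0$. The
$\varepsilon_j$ span $H^1(N_0,\Omega_S)$, so Lemma~\ref{lem:products}(3)
kills the first two terms of~\eqref{eq:last}.
Lemma~\ref{lem:products}(1) kills the third. Thus $\ell(\pi(V,V))=0$.
\end{proof}

\begin{theorem}[The sharp unipotent threshold]\label{thm:threshold}
For a connected complex linear algebraic group $G$, the following are
equivalent.
\begin{enumerate}
\item The unipotent radical of $G$ has dimension at most one.
\item Every smooth affine Poisson $G$-variety has an equivariant
quantisation.
\item For every Hamiltonian action of $G$ on a smooth affine symplectic
variety, the action of $\fg$ lifts to some star product.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:positive} shows that (1) implies (2), and
differentiation shows that (2) implies (3). If (1) fails,
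Propositions~\ref{prop:obstruction} and~\ref{prop:main} show that the
variety $X$ of Proposition~\ref{prop:X} violates~(3).
\end{proof}

\subsection{Commuting Hamiltonians and flat transport}
Take $G=\Ga^2$ and put $A=\cO(X)$. The moment map gives Poisson commuting
functions $h_1,h_2$ whose Hamiltonian fields $\xi_1,\xi_2$ are locally
nilpotent.

\begin{corollary}[Commuting Hamiltonians]\label{cor:commuting}
For no star product on $X$ do $h_1$ and $h_2$ have lifts with central
commutator. Nor do $\exp\xi_1$ and $\exp\xi_2$ lift to commuting
$\CC[[\hbar]]$-algebra automorphisms.
\end{corollary}
\begin{proof}
Lifts $\widehat h_i$ with central commutator would give commuting
derivations $\mu(\widehat h_i,-)$ lifting $\xi_i$. An automorphism lifting
$\exp\xi_i$ is locally unipotent modulo each power of $\hbar$. Its
logarithm is thus a derivation lifting $\xi_i$, and commuting
automorphisms have commuting logarithms. In either case the action of
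$\fg$ would lift.
\end{proof}

Let $R=\CC[s_1^{\pm1},s_2^{\pm1}]$, with Euler fields
$e_i=s_i\partial_{s_i}$. On the constant family $R\otimes A$, the fields
$H_{e_i}=e_i+\xi_i$ define a flat Poisson connection. Thus $(H,0)$ is a
strict Hamiltonian unfolding in the sense of~\cite{CN}.

\begin{corollary}[Flat transport with no flat lift]\label{cor:transport}
For every relative star product on $R\otimes A$, every derivation
connection lifting $H$ has nonzero curvature.
\end{corollary}
\begin{proof}
A flat lift would lift the action of the abelian Lie algebra $\fa$
spanned by the $H_{e_i}$. Proposition~\ref{prop:obstruction} would then
give a closed solution of~\eqref{eq:condition} over $R$. On the summand
$s_1^{m_1}s_2^{m_2}\Omega_X^q$, the field $H_{e_i}$ acts as
$m_i+\cL_{\xi_i}$. This is invertible if $m_i\ne0$, so the summand has no
$\fa$-cohomology unless $m_1=m_2=0$. The inclusion
$\Omega_X^\bullet\subset R\otimes\Omega_X^\bullet$ therefore identifies
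all the groups occurring in~\eqref{eq:condition}. It respects products
and $\vartheta$, so we obtain a closed solution on $X$. This contradicts
Proposition~\ref{prop:main}.
\end{proof}

Curved lifts do exist. For any star product on $A$, the connection
$D_{e_i}=e_i+\mu(h_i,-)$ and the two-form
$\mu(h_1,h_2)\,d\log s_1\wedge d\log s_2$ form a full Hamiltonian lift of
$(H,0)$. The quantum curving allowed in~\cite{CN} is therefore necessary,
even when the classical curving is zero and the product may be chosen
freely.

\begin{remark}[Dependence on the tangent bundle]
For unipotent $G$, the forgetful map $K_0^G(X)\to K_0(X)$ is an
isomorphism, by homotopy invariance of equivariant
$K$-theory~\cite{Tho}. As $\vartheta$ is additive, it vanishes whenever
$T_X$ is stably trivial. Our obstruction thus cannot occur for unipotent
actions on affine space. This is consistent with the conjecture of
Belov-Kanel and Kontsevich~\cite{BKK} that polynomial symplectomorphisms
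act on the Weyl algebra. Corollary~\ref{cor:commuting} shows that the
analogous statement for general smooth affine symplectic varieties fails
already for formal quantisations.
\end{remark}

\end{document}
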